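\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf Incompressible limit of a viscous tumor growth model\\ for oscillating initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perthame and Vauchelet derived a free boundary problem from a model of tumor growth with Brinkman's law, in the limit of a stiff pressure law and for well-prepared data. We determine the limit for every sequence of initial data with bounded pressure, without any compactness assumption. The limit is a closed kinetic system, which has a unique global solution. It reduces to the known incompressible model if and only if the initial densities converge strongly. Otherwise the pressure oscillates and the complementarity relations fail. We also prove an error estimate of order $1/k+\rho^\beta$ for every $\beta<1$, where $k$ is the stiffness and $\rho$ is the scale of the oscillations. The order $1/k$ is optimal, and the estimate is false for $\beta=1$ in dimension two and higher.
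\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 35B25; 35B27; 35R35; 35Q92.

\section{The cell model with unprepared data}

We study the model of \cite{PV} for the density $n_k(x,t)$ of tumor cells, with $x\in\R^d$ and $d\ge1$. The cells multiply at a rate that depends on the pressure $p_k$, and their velocity $-\nabla W_k$ obeys Brinkman's law with a fixed viscosity $\nu>0$:
\begin{gather}
\p_tn_k-\dv(n_k\nabla W_k)=n_kG(p_k),\label{eq:n}\\
-\nu\Delta W_k+W_k=p_k=\Pi_k(n_k):=\tfrac{k}{k-1}\,n_k^{k-1},\qquad k>2.\label{eq:W}
\end{gather}
As in \cite{PV}, we assume throughout that
\begin{equation}\label{hypG}
G\in C^1(\R),\qquad G'\le-\alpha<0,\qquad G(P_M)=0\quad\text{for some }P_M>0.
\end{equation}
Our only assumption on the initial data is that, for some $P$ independent of $k$,
\begin{equation}\label{id}
n_k^0\ge0,\qquad \Pi_k(n_k^0)\le P.
\end{equation}
We may take $P\ge\max(2,P_M)$, so that all data with values in $[0,1]$ are allowed. By a solution we mean a nonnegative distributional solution, bounded on bounded time intervals, with $W_k=K\star p_k$. Here $K$ is the fundamental solution of $I-\nu\Delta$. We set
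\[
A=I-\nu G,\qquad H=A^{-1},\qquad p_m=H(0)>0,\qquad 0<H'\le\kappa:=\frac1{1+\nu\alpha}<1.
\]

For Darcy's law, $\nu=0$, the limit $k\to\infty$ is a Hele-Shaw problem \cite{PQV}. For $\nu>0$, Perthame and Vauchelet \cite[Theorem 1.1]{PV} assume that $n_k^0$ vanishes outside a fixed open set and that the initial pressure converges to its equilibrium value inside. They prove that $n_k$ and $p_k$ converge strongly along a subsequence, and that
\begin{equation}\label{PVlimit}
\begin{gathered}
\p_tn_\infty-\dv(n_\infty\nabla W_\infty)=n_\infty G(p_\infty),\qquad -\nu\Delta W_\infty+W_\infty=p_\infty,\\
p_\infty(1-n_\infty)=0,\qquad p_\infty\big(p_\infty-W_\infty-\nu G(p_\infty)\big)=0.
\end{gathered}
\end{equation}
They leave general data as an open problem. Kim and Turanova \cite{KT} obtain locally uniform convergence away from the free boundary, again for patches. D\k{e}biec and Schmidtchen \cite{DS} treat two species in dimension one with data bounded in $BV$. D\k{e}biec, Perthame, Schmidtchen and Vauchelet \cite{DPSV} reach all dimensions by propagating compactness. In all these works the initial densities are strongly compact. Weak convergence of the data is known to suffice when $\nu\to0$ at the same time, by a result of David, Jacobs and Kim \cite{DJK}. We show that for fixed $\nu$ the oscillations of the data survive and change the limit.

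A subsequence of $(n_k^0)$ always generates a Young measure $\mu=(\mu_x)$. This means that $\varphi(n_k^0)\rightharpoonup\int\varphi\,d\mu_x$ weakly-$\star$ for every continuous $\varphi$. By \eqref{id}, $\mu$ is a measurable family of probability measures on $[0,1]$. We call any such family a \emph{datum}.

The limit can be guessed by following the cells. Where the density is below $1$, the pressure is negligible, so the density grows at the rate $G(0)+W/\nu$ and the volume changes at the rate $-W/\nu$. Once the density reaches $1$, the pressure jumps to $H(W)$. The potential $W$ only sees the mean pressure $p$, and the total volume changes at the rate $(p-W)/\nu$. Let $F(x,\xi,t)$ be the volume fraction where the density is less than $\xi\in(0,1]$. We are led to
\begin{equation}\label{kin}
\begin{cases}
\p_tF-\nabla W\cdot\nabla F+\xi\Big(G(0)+\dfrac W\nu\Big)\p_\xi F=-\dfrac p\nu\,F,\qquad F(x,\xi,0)=\mu_x([0,\xi)),\\[2mm]
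-\nu\Delta W+W=p=f\,H(W),\qquad f(x,t)=1-F(x,1,t).
\end{cases}
\end{equation}
In a solution of \eqref{kin}, $p\ge0$ is bounded on bounded time intervals and $W=K\star p$. The field $-\nabla W$ is then log-Lipschitz and has a flow $X_t$. The first equation is understood along characteristics:
\begin{equation}\label{char}
\begin{gathered}
F(X_t(x),\xi,t)=\mu_x\big([0,\xi e^{-\theta_x(t)})\big)\exp\Big(-\frac1\nu\int_0^tp(X_s(x),s)\,ds\Big),\\
w_x(t):=W(X_t(x),t),\qquad \theta_x(t):=\int_0^t\Big(G(0)+\frac{w_x(s)}\nu\Big)ds.
\end{gathered}
\end{equation}
We write $d_\xi F$ for the measure on $[0,1)$ that gives mass $F(x,\xi,t)$ to $[0,\xi)$.

\begin{theorem}[Incompressible limit]\label{th:lim}
{\rm(i)} For every datum $\mu$, system \eqref{kin} has a unique global solution $(F,p_\infty,W_\infty)$. Different data give different potentials $W_\infty$.

{\rm(ii)} Let $(n_k^0)$ satisfy \eqref{id} and generate $\mu$. Then, without further extraction, $W_k\to W_\infty$ in $L^1((0,T);W^{1,\infty}_{loc}(\R^d))$ for all $T$. For every continuous $\varphi$,
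\begin{equation}\label{young}
\varphi(n_k,p_k)\rightharpoonup\int_{[0,1)}\varphi(\xi,0)\,d_\xi F+f\,\varphi\big(1,H(W_\infty)\big)\qquad\text{weakly-$\star$ in }L^\infty.
\end{equation}
In particular $p_k\rightharpoonup p_\infty$, $n_k\rightharpoonup n_\infty:=\int_0^1(1-F)\,d\xi$, and
\begin{equation}\label{eq:nlim}
\p_tn_\infty-\dv(n_\infty\nabla W_\infty)=(n_\infty-f)\,G(0)+f\,G(H(W_\infty)).
\end{equation}

{\rm(iii)} In the setting of {\rm(ii)}, the following statements are equivalent:
\begin{itemize}
\item[\rm(a)] $n_k^0$ converges strongly in $L^1_{loc}(\R^d)$;
\item[\rm(b)] $n_k$ converges strongly in $L^1_{loc}(\R^d\times(0,\infty))$;
\item[\rm(c)] $p_k$ converges strongly in $L^1_{loc}(\R^d\times(0,\infty))$;
\item[\rm(d)] $p_\infty(1-n_\infty)=0$ a.e.\ in $\R^d\times(0,\infty)$;
\item[\rm(e)] $p_\infty(p_\infty-W_\infty-\nu G(p_\infty))=0$ a.e.\ in $\R^d\times(0,\infty)$.
\end{itemize}
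\end{theorem}

Thus the Young measure is exactly the information that the limit retains: $W_k$ converges for all times if and only if $(n_k^0)$ generates a Young measure. If $n_k^0\to n^0$ strongly, then $f(\cdot,t)$ is the indicator function of $X_t(\{x:n^0(x)e^{\theta_x(t)}\ge1\})$, and we recover \eqref{PVlimit}. This contains the convergence theorem of \cite{PV}. In all other cases, both complementarity relations in \eqref{PVlimit} fail on the set $\{0<f<1\}$, which has positive measure.

Our second result is quantitative. For $0<\rho\le1$ we divide $\R^d$ into the cubes $Q=\rho(i+[0,1)^d)$, $i\in\Z^d$. We set $\mu_Q=|Q|^{-1}\int_Q\mu_z\,dz$, and we define $\tilde\mu_Q$ in the same way from $\tilde\mu_z=\delta_{n_k^0(z)}$. With $\mathcal W_1$ the Kantorovich distance on $\R$, let
\begin{equation}\label{omega}
\omega(x)=\frac1k+\rho^\beta+\sup_Q\,e^{-\lambda\dist(x,Q)}\,\mathcal W_1(\tilde\mu_Q,\mu_Q).
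\end{equation}

\begin{theorem}[Error estimate]\label{th:rate}
Let $T>0$ and $0<\beta<1$. There are $C,\lambda>0$, depending only on $d,\nu,G,P,T,\beta$, such that the following holds for every $k$, every $n_k^0$ satisfying \eqref{id}, every datum $\mu$ and every $\rho\in(0,1]$. Let $X^k_t$ and $X_t$ be the flows of $-\nabla W_k$ and $-\nabla W_\infty$. Evaluate the functions with index $k$ at $(X^k_t(x),t)$ and those with index $\infty$ at $(X_t(x),t)$. Then, for a.e.\ $x$ and with $a=n_k^0(x)$,
\begin{equation}\label{rate}
\begin{aligned}
&\sup_{t\le T}\Big(|X_t^k(x)-X_t(x)|+\big|n_k-\min(1,ae^{\theta_x})\big|\Big)\\
&\quad+\int_0^T\Big(|W_k-W_\infty|+|\nabla W_k-\nabla W_\infty|+\big|p_k-H(W_\infty)\one_{\{ae^{\theta_x}\ge1\}}\big|\Big)dt\le C\,\omega(x).
\end{aligned}
\end{equation}
The term $1/k$ cannot be replaced by $o(1/k)$. If $d\ge2$, the estimate is false for $\beta=1$.
\end{theorem}

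For example, let $n_k^0(x)=N(x,x/\rho_k)$, where $0\le N\le1$ is uniformly Lipschitz in its first variable and $\Z^d$-periodic in the second. The error is then $O(1/k+\rho_k^\beta)$ uniformly in $x$, with no relation required between $k$ and $\rho_k$. For a fixed measurable $0\le n^0\le1$, letting $\rho\to0$ gives $O(1/k)$.

The fraction $f$ and the relation $p_\infty=fH(W_\infty)$ already appear in the proof of \cite{PV}, where the preparation of the data forces $f\in\{0,1\}$. For compressible viscous fluids with a fixed pressure law, the propagation of density oscillations and its kinetic description are studied in \cite{Serre,Hil,PS,Tz}. Here the pressure law degenerates together with the oscillations. Lagrangian variables are used to prove uniqueness for the compressible Stokes system in \cite{Sz}. We also borrow the use of a time-dependent H\"older exponent from \cite{BC}.

The convergence and the error estimate are proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} gives explicit solutions and proves the two optimality statements. The last section lists what remains open.

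\section{Proof of the incompressible limit}\label{sec:proof}

We first write both problems in a common Lagrangian form. A one-sided bound on the time derivative of the pressure then shows that the flow is almost Lipschitz. This gives a stability estimate, from which both theorems follow. We fix $T>0$. The constants $C,c>0$ depend only on $d,\nu,G,P,T$ and on the H\"older exponents in use.

\subsection{Lagrangian formulation}

We recall that $K>0$ and $\int K=1$. Set $\KK=(K,\nabla K)$ and $\BB(h)=d\,h\otimes h/|h|^2-I$. There are $c_0,c_d>0$ such that, for $h\ne0$,
\begin{equation}\label{K1}
\begin{gathered}
|\nabla^i\KK(h)|\le C|h|^{1-d-i}e^{-2c_0|h|}\quad(i=0,1,2),\\
\nabla^2K(h)=c_d\BB(h)|h|^{-d}+O(|h|^{1-d})\quad(|h|\le1).
\end{gathered}
\end{equation}
Let $E_\sigma(h)=|h|^{\sigma-d}e^{-c_0|h|}$. Distinguishing whether $|h-h'|\le|h|/2$ or not, we get
\begin{equation}\label{K2}
|\KK(h)-\KK(h')|\le C|h-h'|^\sigma\big(E_{1-\sigma}(h)+E_{1-\sigma}(h')\big),\qquad0<\sigma<1.
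\end{equation}

Let $\cC$ be the set of measurable functions $0\le p\le P$ on $\R^d\times(0,\infty)$. For $p\in\cC$ we set $W=K\star p$, $u=-\nabla W$, $\ell(r)=1+\log_+(1/r)$ and
\[
S_r(y,t)=c_d\int_{r<|h|<1}\frac{\BB(h)}{|h|^d}\,p(y+h,t)\,dh.
\]
This matrix is trace free, vanishes for $r\ge1$, and satisfies $|S_r-S_{r'}|\le C|\log(r/r')|$. The field $u$ is bounded and has the standard expansion (compare \cite{KS})
\begin{equation}\label{exp}
\big|u(y+h,t)-u(y,t)+S_{|h|}(y,t)h\big|\le C|h|.
\end{equation}
Indeed, the ball $B(y,2|h|)$ contributes $O(|h|)$ to the convolution, and outside this ball we use Taylor's formula and \eqref{K1}.

In particular $u$ is log-Lipschitz. Its flow $X_t$ consists of homeomorphisms which are, with their inverses, equicontinuous as $p$ ranges over $\cC$, and $|X_t(x)-x|\le C$. Since $\dv u=(p-W)/\nu$,
\[
\int\phi(X_t(z))J(z,t)\,dz=\int\phi(y)\,dy,\qquad J(z,t)=\exp\Big(\frac1\nu\int_0^t(p-W)(X_s(z),s)\,ds\Big)\in[c,C].
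\]
We use this change of variables without further mention. With $q(z,t)=p(X_t(z),t)J(z,t)$, it gives
\begin{equation}\label{rep}
(W,\nabla W)(X_t(x),t)=\int\KK\big(X_t(x)-X_t(z)\big)\,q(z,t)\,dz.
\end{equation}
For $h=X_t(x)-X_t(z)$ we have $|\dot h|\le C\min(1,|h|\ell(|h|))$, hence $|\frac d{dt}E_\sigma(h)|\le C\ell(|h|)E_\sigma(h)$. Integrating in $t$ and $z$, we obtain
\begin{equation}\label{supE}
\int\sup_{t\le T}E_\sigma\big(X_t(x)-X_t(z)\big)\,e^{\lambda|x-z|}\,dz\le C,\qquad0<\sigma\le1,\quad0\le\lambda\le c_0/2.
\end{equation}

We also need a continuity property. If $p^i\rightharpoonup p$ weakly-$\star$ in $\cC$, then for all $x$ and $t$
\begin{equation}\label{weak}
X^i\to X\ \text{locally uniformly},\qquad w^i_x\rightharpoonup w_x\ \text{ and }\ J^i(\cdot,t)\rightharpoonup J(\cdot,t)\ \text{ weakly-}\star.
\end{equation}
To see this, let $Y$ be a limit point of $(X^i)$. The function $(y,s)\mapsto\KK(Y_s(x)-y)$ is integrable on $\R^d\times(0,T)$, and $W^i,u^i$ are equicontinuous in space. Hence $(W^i,u^i)(X^i_s(x),s)\rightharpoonup(W,u)(Y_s(x),s)$, and so $Y=X$. The claim on $J^i$ follows from the change of variables.

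We now describe a single cell of initial density $a$ in a given potential $w(t)\in[0,P]$. For finite $k$ and $\Pi_k(a)\le P$, let $\pi_k[w,a]$ solve
\begin{equation}\label{ode}
\eps\dot\pi=\pi\big(w-A(\pi)\big),\qquad\pi(0)=\Pi_k(a),\qquad\eps=\frac\nu{k-1}.
\end{equation}
For $k=\infty$ and $a\ge0$, let $\pi_\infty[w,a]=H(w)\one_{\{ae^{\theta}\ge1\}}$, where $\theta(t)=\int_0^t(G(0)+w/\nu)$. These functions take values in $[0,P]$, because $A(P)\ge P$. The volume of the cell is
\[
j_k[w,a](t)=\exp\Big(\frac1\nu\int_0^t\big(\pi_k[w,a]-w\big)\Big).
\]
Let either $k=\infty$ and $\mu$ be a datum, or $k<\infty$ and $\mu_z=\delta_{n_k^0(z)}$. We call $p\in\cC$ a \emph{$(k,\mu)$-solution} if, for a.e.\ $z$,
\begin{equation}\label{lag}
J(z,\cdot)=\int j_k[w_z,a]\,\mu_z(da),\qquad\text{and thus}\qquad q(z,\cdot)=\int(\pi_kj_k)[w_z,a]\,\mu_z(da).
\end{equation}
The second identity follows by differentiating the first.

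\begin{lemma}\label{lem:lag}
The $(k,\mu)$-solutions are exactly the pressures of the solutions of \eqref{eq:n}--\eqref{eq:W} if $k<\infty$, and of \eqref{kin} if $k=\infty$. For $k<\infty$, a global solution exists.
\end{lemma}

\begin{proof}
Let $k<\infty$. For a bounded pressure, $u$ is bounded, belongs to $L^\infty_tW^{1,2}_{loc}$ and has bounded divergence. Bounded solutions of linear transport equations with such a field are unique \cite{DL}, so they are given by characteristics. Thus \eqref{eq:n} means that, for a.e.\ $z$, the function $n(t)=n_k(X_t(z),t)$ solves
\begin{equation}\label{oden}
\nu\dot n=n\big(w_z-A(\Pi_k(n))\big),\qquad n(0)=n_k^0(z).
\end{equation}
Equivalently, $\pi_z=\Pi_k(n)$ solves \eqref{ode}. The quantity $M(t)=\esssup_z(\pi_z(t)-P)_+$ satisfies $\eps M(t)\le\|p_k\|_\infty\int_0^tM$. Hence $p_k\in\cC$, and the equivalence follows.

For existence, map $p\in\cC$ to $\hat p\in\cC$ defined by $\hat p(X_t(z),t)=\pi_k[w_z,n_k^0(z)](t)$. If $p^i\rightharpoonup p$, then $\pi_k[w^i_z,n_k^0(z)]$ converges pointwise, by \eqref{weak} and because \eqref{ode} is affine in $w$. We can therefore pass to the limit in $\iint\hat p^i\phi=\iint\pi_k[w_z^i,n_k^0(z)]\,\phi(X^i_t(z),t)J^i\,dz\,dt$. The map is thus continuous on the convex, weakly-$\star$ compact and metrizable set $\cC$. It has a fixed point by the Schauder--Tychonoff theorem.

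Let $k=\infty$. A solution of \eqref{kin} satisfies $\|p\|_\infty\le H(\|p\|_\infty)$, so $p\le P_M$. Set
\[
m_z(t)=\mu_z\big([0,e^{-\theta_z(t)})\big),\qquad Z=Je^{\int_0^tw_z/\nu},\qquad\bar Z=e^{\int_0^tw_z/\nu}\int j_\infty[w_z,a]\,\mu_z(da).
\]
By \eqref{char}, the relation $p=fH(W)$ is the linear equation $\nu\dot Z=H(w_z)(Z-m_z)$ with $Z(0)=1$. The function $\bar Z$ solves this equation, because $e^{\int_0^tw_z/\nu}j_\infty=1$ as long as $ae^{\theta_z}<1$. So \eqref{kin} is equivalent to $Z=\bar Z$, which is \eqref{lag}.
\end{proof}

\subsection{Estimates along trajectories}

For a $(k,\mu)$-solution and a point $x$, set $\cK(t)=K(X_t(x)-X_t(z))\,j_k[w_z,a](t)$. We write $\iint$ for the integral with respect to $\mu_z(da)\,dz$. By \eqref{K1}, \eqref{rep} and \eqref{lag},
\begin{equation}\label{markov}
w_x=\iint\cK\,\pi_k[w_z,a],\qquad\iint\cK=1,\qquad\iint\big(\cK+|\p_t\cK|\big)e^{c_0|x-z|}\le C.
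\end{equation}
The first identity holds for all $x$, outside a null set of times. For every interval $I\subset[0,T]$ and $0\le\lambda\le c_0/2$, it follows that
\begin{equation}\label{supK}
\iint\sup_{t\in I}\cK(t)\,e^{\lambda|x-z|}\le1+C(\lambda+|I|).
\end{equation}
Our first estimate is in the spirit of the Aronson--B\'enilan inequality \cite{AB}.

\begin{lemma}[One-sided bound]\label{lem:AB}
For every $(k,\mu)$-solution there is a function $b(t)\ge1$ with $\int_0^Tb\le C$ such that, in $\mathcal D'(0,T)$, we have $\p_tw_x\ge-b$ for all $x$, and $\p_t\pi_k[w_z,a]\ge-b$ for a.e.\ $z$ and $\mu_z$-a.e.\ $a$. In particular, these functions have total variation at most $C$.
\end{lemma}

\begin{proof}
Let $k=\infty$. For $s<t$ outside the null set, put $M=\sup_x(w_x(s)-w_x(t))_+$. Since $\theta_z$ increases, $\pi_\infty(s)-\pi_\infty(t)\le\kappa M$ for all cells. Then \eqref{markov} gives $M\le\kappa M+C(t-s)$, and we can take $b$ constant.

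Let $k<\infty$. Write $\pi=\pi_k[w_z,n_k^0(z)]$, $v=\dot\pi$ and $\bar v(t)=\esssup_zv_-$. By \eqref{ode} and \eqref{markov}, $w_z$ and $v$ are Lipschitz in time, with a constant that depends on $k$ but not on $z$. So $\bar v$ is continuous. Moreover $\dot w_x\ge-C_1-\bar v$, with $C_1$ independent of $k$. Differentiating \eqref{ode}, we find
\[
\eps\dot v=v\big(w_z-A(\pi)\big)+\pi\big(\dot w_z-A'(\pi)v\big),
\]
and the first term on the right is nonnegative. Where $v<0$ we have $\pi>p_m$ and
\[
\eps\,\p_tv_-\le\pi\big(C_1+\bar v-v_-/\kappa\big).
\]
Set $c_1=p_m(\kappa^{-1/2}-1)/2$ and $b=b_0(1+\eps^{-1}e^{-c_1t/\eps})$, with $b_0$ large and independent of $k$. Then $\bar v(0)\le\sqrt\kappa\,b(0)$. Suppose that $\bar v\le b$ on $[0,t_1]$. At the times of this interval where $v_->\sqrt\kappa\,b$, we have $\eps\,\p_tv_-\le-c_1b\le\eps\sqrt\kappa\,\dot b$. Therefore $\bar v\le\sqrt\kappa\,b$ on $[0,t_1]$. By continuity, $\bar v\le b$ on $[0,T]$. It remains to replace $b$ by $b+C_1$.
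\end{proof}

\begin{lemma}[Comparison of cells]\label{lem:cell}
For all potentials $w,\tilde w$, all $a,\tilde a\ge0$ and $t\le T$,
\begin{equation}\label{contr}
\int_0^t\big|\pi_\infty[w,a]-\pi_\infty[\tilde w,\tilde a]\big|\le\kappa\int_0^t|w-\tilde w|+C|a-\tilde a|.
\end{equation}
For a solution with $k<\infty$, for a.e.\ $z$ and $a=n_k^0(z)$,
\begin{equation}\label{cons}
\int_0^T\big|\pi_k[w_z,a]-\pi_\infty[w_z,a]\big|+\sup_{t\le T}\big|n_k(X_t(z),t)-\min(1,ae^{\theta_z(t)})\big|\le\frac Ck.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_a$ be the first time at which $ae^\theta\ge1$, truncated at $T$. Since $G(0)\le\dot\theta\le C$, the map $a\mapsto t_a$ is Lipschitz. So it suffices to prove \eqref{contr} for $a=\tilde a$. We may assume $t_a\le\tilde t_a$ and $t>t_a$, and we set $s=\min(t,\tilde t_a)$. As $H(-\nu G(0))=0$, we have $H(w)\le\kappa\nu\dot\theta$. If $s>t_a$, then $\tilde\theta(s)\le\log(1/a)=\theta(t_a)$, and thus
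\[
\int_{t_a}^sH(w)\le\kappa\nu\big(\theta(s)-\tilde\theta(s)\big)\le\kappa\int_0^s|w-\tilde w|.
\]
On $(s,t)$ the integrand is $|H(w)-H(\tilde w)|\le\kappa|w-\tilde w|$. This proves \eqref{contr}.

For \eqref{cons}, let $t_*$ be the first time at which $\pi=\pi_k[w_z,a]\ge p_m/2$, truncated at $T$. Whenever $\pi\le p_m/2$, we have $w_z-A(\pi)\ge-A(p_m/2)>0$. Hence $\int_0^{t_*}\pi\le C\eps$, and $\pi\ge p_m/2$ on $(t_*,T]$. On the latter interval, $|\pi-H(w_z)|\le|A(\pi)-w_z|\le C\eps|\dot\pi|$. Lemma~\ref{lem:AB} yields
\[
\int_0^T\big|\pi-H(w_z)\one_{\{t>t_*\}}\big|\le C/k.
\]
By \eqref{oden}, $n=ae^{\theta_z+O(1/k)}$ on $[0,t_*]$. By the pressure law, $n\le e^{C/k}$ always, and $n\ge e^{-C/k}$ when $\pi\ge p_m/2$. Since $\dot\theta_z\ge G(0)$, these facts give $|t_*-t_a|\le C/k$, and \eqref{cons} follows.
\end{proof}

\subsection{How much does the flow stretch?}

A general pressure in $\cC$ only satisfies $|S_r|\le C\ell(r)$, which leads to H\"older exponents that deteriorate with time. For solutions we gain a square root.

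\begin{lemma}\label{lem:strain}
For every $(k,\mu)$-solution, every $x$ and $0<r<1$,
\begin{equation}\label{strain}
\int_0^T|S_r(X_t(x),t)|^2\,dt\le C\ell(r).
\end{equation}
If $0<|x-x'|\le1$, $r(t)=|X_t(x)-X_t(x')|$ and $L=\ell(|x-x'|)$, then
\begin{equation}\label{pair}
\Big|\log\frac{r(t)}{r(0)}\Big|\le C\sqrt L,\qquad\int_0^T|S_{r(t)}(X_t(x),t)|^2\,dt\le CL.
\end{equation}
In particular, $c|x-x'|^{1/\sigma}\le r(t)\le C|x-x'|^\sigma$ for every $\sigma\in(0,1)$.
\end{lemma}

\begin{proof}
Let $y=X_t(x)$ and $\psi(h)=(\max(|h|,r)^{-d}-1)_+$. Consider
\[
\Phi(t)=\int\psi\big(X_t(z)-X_t(x)\big)\,q(z,t)\,dz,\qquad0\le\Phi\le C\ell(r).
\]
By \eqref{lag} and Lemma~\ref{lem:AB}, $\p_tq\ge-Cb$. Therefore, in $\mathcal D'(0,T)$,
\[
\dot\Phi\ge\int\nabla\psi(h)\cdot\big(u(y+h)-u(y)\big)\,p(y+h)\,dh-Cb\,\ell(r).
\]
We have $\nabla\psi=-d\,h|h|^{-d-2}$ on $\{r<|h|<1\}$, and $\nabla\psi=0$ elsewhere. We insert \eqref{exp} and use that $S$ is trace free. Up to $O(\ell(r))$, the integral equals
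\[
\int_{r<|h|<1}S_{|h|}:\frac{\BB(h)}{|h|^d}\,p(y+h)\,dh=-\frac1{c_d}\int_r^1S_s:\p_sS_s\,ds=\frac{|S_r|^2}{2c_d}.
\]
An integration in time gives \eqref{strain}.

Next, let $g=\log(r(t)/r(0))$. Then $|S_{r(t)}|\le|S_{r(0)}|+C|g|$, and \eqref{exp} gives $|\dot g|\le|S_{r(0)}|+C|g|+C$. Gronwall's lemma and \eqref{strain} prove \eqref{pair}.
\end{proof}

\subsection{Stability with respect to the Young measure}

\begin{lemma}[Stability]\label{lem:stab}
Let $0<\beta<1$. There are $C,\lambda>0$ with the following property. Let $p$ be an $(\infty,\mu)$-solution and $\tilde p$ a $(k,\tilde\mu)$-solution, with $k\le\infty$. Let $\omega$ be given by \eqref{omega}. Then, for all $x$,
\[
\int_0^T\Big(|\tilde w_x-w_x|+\big|\p_t\tilde X_t(x)-\p_tX_t(x)\big|\Big)dt\le C\omega(x).
\]
\end{lemma}

\begin{proof}
We use three parameters $\lambda\le c_0/2$, $\varsigma\le1$ and $\Lambda\ge1$, to be chosen in this order. The constants $C$ do not depend on them, and $C_\varsigma$ may depend on $\varsigma$. Note that $\omega(z)\le e^{\lambda|x-z|}\omega(x)$. We set
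\[
U_t=\tilde X_t-X_t,\qquad\cE(x,t)=\int_0^t|\tilde w_x-w_x|,\qquad\omega_t=e^{\Lambda t}\omega,\qquad\gamma(t)=\gamma_0\Big(1-\frac t{2T}\Big),
\]
where $\gamma_0=(1-\beta)/4$. For a pair with $0<|x-x'|\le1$, we write
\[
r=|X_t(x)-X_t(x')|,\qquad\tilde r=|\tilde X_t(x)-\tilde X_t(x')|,\qquad\eta=|U_t(x)-U_t(x')|.
\]
Let $N_0$ and $N$ be the smallest constants such that, for all such pairs and all $t\le T$,
\begin{equation}\label{defN}
\cE(x,t)\le N_0\,\omega_t(x),\qquad|U_t(x)|\le D,\qquad\eta\le Dr^{\gamma(t)},\qquad\text{where }D:=N\omega_t(x).
\end{equation}
They are finite, by Lemma~\ref{lem:strain} and because $\omega\ge\rho^\beta$. Our goal is to bound them.

Write $h=X_t(x)-X_t(z)$ and $\tilde h=\tilde X_t(x)-\tilde X_t(z)=h+\zeta$. Since $|h|\ge c$ when $|x-z|>1$, \eqref{defN} gives, for all $z$,
\begin{equation}\label{zeta}
|\zeta|\le CD|h|^\gamma e^{\lambda|h|},\qquad\text{and also}\qquad|\zeta|\le C.
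\end{equation}
By \eqref{rep}, we have $(\tilde w_x-w_x,-\p_tU_t(x))=V(x)+R(x)$, where
\[
V(x)=\int\big(\KK(\tilde h)-\KK(h)\big)q\,dz,\qquad R(x)=\int\KK(\tilde h)\,(\tilde q-q)\,dz.
\]

\medskip\noindent{\bf 1st step. Bounds on $V$.}
We claim that, for $0<s\le\infty$,
\begin{equation}\label{near}
\int_{|h|<s}|\KK(\tilde h)-\KK(h)|\,dz\le CD\min(s,1)^\gamma,\qquad\text{so that}\qquad|V(x)|\le CD.
\end{equation}
Where $|\zeta|\le|h|/2$, the integrand is at most $CD|h|^{\gamma-d}e^{-c_0|h|/2}$. Elsewhere, \eqref{zeta} shows that $|h|\le C$ and $|h|+|\tilde h|\le5|\zeta|\le CD\min(s,1)^\gamma$. On that set we bound the two kernels separately, change variables by $X_t$ and by $\tilde X_t$, and use $\int_{|y|<s'}|\KK|\le Cs'$. This proves \eqref{near}.

Next we show that
\begin{equation}\label{Vhol}
|V(x)-V(x')|\le|S_r(X_t(x),t)|\,\eta+C_\varsigma Dr^\gamma\qquad\text{if}\quad\varsigma Dr^\gamma\le r.
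\end{equation}
Let $h',\zeta'$ be the quantities attached to $x'$. Then $|h-h'|=r$ and $|\zeta-\zeta'|=\eta\le r/\varsigma$. For $|h|\ge r$, the vector $\zeta'$ also satisfies \eqref{zeta}, and $D|h|^\gamma\le\varsigma^{-1}(r/|h|)^{1-\gamma}|h|$. Hence there is $M\ge4$, depending on $\varsigma$, such that $|\zeta|,|\zeta'|\le|h|/4$ whenever $|h|\ge Mr$.

The region $|h|<Mr$ contributes at most $C_\varsigma Dr^\gamma$, by \eqref{near} at $x$ and at $x'$. In the region $|h|\ge Mr$, the difference of the kernels is
\[
\int_0^1\big(\nabla\KK(h+s\zeta)\zeta-\nabla\KK(h'+s\zeta')\zeta'\big)ds,
\]
and all arguments lie in $\bar B(h,|h|/2)$. This expression differs from $\nabla\KK(h)(\zeta-\zeta')$ by at most
\[
C\big(|\zeta|\eta+(r+\eta)|\zeta'|\big)|h|^{-d-1}e^{-c_0|h|}\le C_\varsigma Dr|h|^{\gamma-d-1},
\]
whose integral is at most $C_\varsigma Dr^\gamma$. Finally, $\zeta-\zeta'$ does not depend on $z$, and by \eqref{K1}
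\[
\Big|\int_{|h|\ge Mr}\nabla\KK(h)\,q\,dz\Big|\le|S_r(X_t(x),t)|+C\log M.
\]
This proves \eqref{Vhol}.

\medskip\noindent{\bf 2nd step. Averaging of the oscillations.}
Write $\pi,j$ for $\pi_\infty[w_z,a]$, $j_\infty[w_z,a]$, and $\tilde\pi,\tilde\jmath$ for $\pi_k[\tilde w_z,a]$, $j_k[\tilde w_z,a]$. By Lemma~\ref{lem:cell}, for a.e.\ $z$ and $\tilde\mu_z$-a.e.\ $a$,
\begin{equation}\label{cells}
\int_0^t|\tilde\pi-\pi|\le\kappa\,\cE(z,t)+\frac Ck,\qquad|\tilde\jmath-j|(t)\le C\,\cE(z,t)+\frac Ck.
\end{equation}
Let $\Theta(z,a)=\pi j$, which is a function of time. As $W$ is Lipschitz in space, Lemma~\ref{lem:strain} gives $|w_z-w_{z'}|\le C|z-z'|^\beta$. Hence, by \eqref{contr},
\begin{equation}\label{Theta}
\int_0^T|\Theta(z,a)-\Theta(z',a')|\,dt\le C\big(|z-z'|^\beta+|a-a'|\big).
\end{equation}
For $z$ in the cube $Q$ with center $z_Q$, we split $\tilde q-q=g_1+g_2+g_3$, where
\begin{align*}
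g_1&=\int(\tilde\pi\tilde\jmath-\pi j)\,d\tilde\mu_z,\\
g_2&=\int\big(\Theta(z,a)-\Theta(z_Q,a)\big)\,d(\tilde\mu_z-\mu_z)+\int\Theta(z_Q,a)\,d(\tilde\mu_Q-\mu_Q),\\
g_3&=\int\Theta(z_Q,a)\,d(\tilde\mu_z-\mu_z-\tilde\mu_Q+\mu_Q).
\end{align*}
We split $R=R_1+R_2+R_3$ accordingly. By \eqref{cells} and \eqref{Theta},
\begin{equation}\label{g12}
\int_0^t|g_1|\le C(1+N_0)\,\omega_t(z),\qquad\int_0^T|g_2|\le C\omega(z).
\end{equation}

The function $g_3$ is bounded and, at each time, has mean zero on each cube. In $R_3$ we may therefore subtract from the kernel its mean over each cube. Take $\sigma^2=\beta+2\gamma_0<1$. Since $\tilde X_t$ is $\sigma$-H\"older, \eqref{K2} gives $|R_3|\le C\rho^{\sigma^2}$. It also gives $|R_3(x)-R_3(x')|\le C|x-x'|^{\sigma^2}$. As $|x-x'|^2\le Cr$ and $r\le C$, we deduce
\begin{equation}\label{R3}
|R_3(x)|\le C\rho^\beta,\qquad|R_3(x)-R_3(x')|\le C\rho^\beta|x-x'|^{2\gamma_0}\le C\rho^\beta r^\gamma.
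\end{equation}
For $R_1$ and $R_2$ we use $|\KK|\le CE_1$, and \eqref{K2} with exponent $1/2$. Note that $\tilde r^{1/2}\le Cr^\gamma$ by \eqref{pair}. We take the supremum of the kernels in time and apply \eqref{supE} and \eqref{g12}. Together with \eqref{R3}, this yields
\begin{equation}\label{R}
\int_0^t\big(|R(x)|+r^{-\gamma}|R(x)-R(x')|\big)\,ds\le C(1+N_0)\,\omega_t(x),\qquad\int_0^T\big(|R_2|+|R_3|\big)(x)\,ds\le C\omega(x).
\end{equation}

\medskip\noindent{\bf 3rd step. Bound on $N_0$.}
At times $s\le t$, the first component of $R_1(x)$ is at most
\[
\iint\tilde\cK\,|\tilde\pi-\pi|\,\tilde\mu_z(da)\,dz+C(1+N_0)\,\omega_t(x)
\]
in absolute value. Let $0<\tau\le1$. We split the integral defining $\cE(x,t)$ at the time $(t-\tau)_+$. The first part is at most $N_0e^{-\Lambda\tau}\omega_t(x)$. For the second part we use \eqref{supK}, \eqref{cells}, \eqref{near} and the second bound in \eqref{R}. We obtain
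\[
N_0\le\big(e^{-\Lambda\tau}+\kappa+C\lambda+C\tau\big)N_0+C+CN/\Lambda.
\]
We now fix $\lambda$ and $\tau$ so that $C\lambda+C\tau\le(1-\kappa)/4$. For all large $\Lambda$, it follows that
\begin{equation}\label{N0}
N_0\le C+CN/\Lambda.
\end{equation}

\medskip\noindent{\bf 4th step. Bound on $N$.}
By \eqref{near} and \eqref{R},
\begin{equation}\label{supU}
|U_t(x)|\le\int_0^t|\p_sU_s(x)|\,ds\le C\big(1+N_0+N/\Lambda\big)\,\omega_t(x).
\end{equation}
Fix a pair $x,x'$. Set $L=\ell(|x-x'|)$ and $\Sigma(t)=C+|S_r(X_t(x),t)|+|\tilde S_{\tilde r}(\tilde X_t(x),t)|$. By \eqref{pair}, $\int_0^T\Sigma^2\le CL$. For a.e.\ $t$ we have
\[
\dot\eta\le\Sigma\eta+(\varsigma\Sigma+C_\varsigma)Dr^\gamma+|R(x)-R(x')|.
\]
Indeed, if $\varsigma Dr^\gamma\le r$, this follows from \eqref{Vhol}. Otherwise we apply \eqref{exp} to each flow and use $\tilde r\le r+\eta$, which gives $\dot\eta\le\Sigma(\eta+r)\le\Sigma\eta+\varsigma\Sigma Dr^\gamma$.

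The decrease of $\gamma$ provides a damping. By \eqref{pair}, $\log r\le C-L/2$. Hence, with $c_2=\gamma_0/(8T)$,
\[
\frac d{dt}\log r^{-\gamma}\le\Sigma+\frac{\gamma_0}{2T}\log r\le\Sigma+C-2c_2L.
\]
Since $2\Sigma\le c_2L+\Sigma^2/(c_2L)$, the function $y=\eta r^{-\gamma}$ satisfies $y(0)=0$ and
\[
\dot y\le\Big(C+\frac{\Sigma^2}{c_2L}-c_2L\Big)y+(\varsigma\Sigma+C_\varsigma)N\omega_t(x)+r^{-\gamma}|R(x)-R(x')|.
\]
The integral of $\Sigma^2/L$ is bounded. By the Cauchy--Schwarz inequality, so is $\int_0^te^{-c_2L(t-s)}\Sigma(s)\,ds$. Gronwall's lemma and \eqref{R} then give
\[
y(t)\le\big(C\varsigma N+C_\varsigma N/\Lambda+C(1+N_0)\big)\,\omega_t(x).
\]
With \eqref{supU} and \eqref{N0}, we conclude that $N\le(C\varsigma+C_\varsigma/\Lambda)N+C$. We choose $\varsigma$ small and then $\Lambda$ large. This bounds $N$ and $N_0$, and the lemma follows from \eqref{defN} and \eqref{supU}.
\end{proof}

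\subsection{Proof of Theorem \ref{th:lim} and of the error estimate}

We use three classical facts on Young measures \cite{Ta,Ped}. The defining convergence extends to bounded integrands $\Psi(z,a)$ that are measurable in $z$ and continuous in $a$. A bounded sequence converges strongly in $L^1_{loc}$ if and only if its Young measure is a Dirac mass a.e. Every datum is generated by functions with values in $[0,1]$.

\medskip\noindent{\bf 1st step. Proof of (i).}
Take data $0\le n_k^0\le1$ that generate $\mu$, and a subsequence such that $p_k\rightharpoonup p$ in $\cC$. By \eqref{weak} and Lemma~\ref{lem:AB}, $w_z^k\to w_z$ in $L^1(0,T)$ for all $z$ and $T$. Lemma~\ref{lem:cell} then shows that
\[
J^k(z,t)-j_\infty[w_z,n_k^0(z)](t)\to0
\]
boundedly a.e., and that $j_\infty$ is continuous in $a$. Passing to the weak limit gives \eqref{lag}, so $p$ is an $(\infty,\mu)$-solution. Uniqueness follows from Lemma~\ref{lem:stab} with $k=\infty$, $\tilde\mu=\mu$ and $\rho\to0$.

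The potential determines $p$, $X$, $\theta$ and $f$. By \eqref{char}, it determines $m_z(t)=\mu_z([0,e^{-\theta_z(t)}))$ for a.e.\ $(z,t)$. As $\theta_z$ is a bi-Lipschitz bijection of $[0,\infty)$, it determines $\mu_z$ for a.e.\ $z$.

\medskip\noindent{\bf 2nd step. Proof of \eqref{rate} and of (ii).}
Lemma~\ref{lem:stab} bounds the errors on $X$, $W$ and $\nabla W$ in \eqref{rate}. Lemma~\ref{lem:cell} then bounds the errors on the density and on the pressure.

Let $(n_k^0)$ generate $\mu$. The distances $\mathcal W_1(\tilde\mu_Q,\mu_Q)$ are bounded and tend to $0$ for each $Q$. Thus $\limsup_k\omega(x)\le\rho^\beta$. Since $\rho$ is arbitrary, the left side of \eqref{rate} tends to $0$ boundedly a.e. The functions $W_k$ and $\nabla W_k$ are bounded and equicontinuous in space, so they converge in $L^1_{loc}$, and then in $L^1((0,T);L^\infty_{loc})$.

For $\phi\in C_c(\R^d\times[0,T])$, the change of variables by $X_t^k$ gives
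\begin{gather*}
\int_0^T\!\!\int\varphi(n_k,p_k)\,\phi\,dx\,dt=\int\Psi(z,n_k^0(z))\,dz+o(1),\\
\Psi(z,a)=\int_0^T\varphi\big(\min(1,ae^{\theta_z}),\pi\big)\,\phi(X_t(z),t)\,j\,dt,
\end{gather*}
where $\pi=\pi_\infty[w_z,a]$ and $j=j_\infty[w_z,a]$. By \eqref{contr}, $\Psi$ is continuous in $a$. Hence the Young measure of $(n_k,p_k)$ at $(X_t(z),t)$ is
\begin{equation}\label{image}
\text{the image of }\ J^{-1}j\,\mu_z(da)\ \text{ under }\ a\mapsto\big(\min(1,ae^{\theta_z(t)}),\pi\big).
\end{equation}
For $ae^{\theta_z(t)}<1$, the weight $J^{-1}j$ is the exponential factor in \eqref{char}. This proves \eqref{young}. Passing to the limit in \eqref{eq:n} gives \eqref{eq:nlim}.

\medskip\noindent{\bf 3rd step. Proof of (iii).}
We have $p_\infty=fH(W_\infty)$ and $H(W_\infty)\ge p_m$. By \eqref{young}, $n_\infty=1$ if and only if $f=1$. So each of (c), (d) and (e) says that $f\in\{0,1\}$ a.e. By \eqref{image}, $0<f(X_t(z),t)<1$ if and only if $0<m_z(t)<1$.

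If (a) holds, then $\mu_z$ is a Dirac mass for a.e.\ $z$. So is the measure \eqref{image}, and (b)--(e) hold. If (a) fails, then for $z$ in a set of positive measure the support of $\mu_z$ contains two points $a_1<a_2\le1$. On the nonempty time interval where $a_1<e^{-\theta_z(t)}<a_2$, we have $0<m_z(t)<1$. There, the Young measure of $n_k$ charges both $[0,1)$ and $\{1\}$. Thus (b)--(e) all fail. \qed

\section{Examples and optimality}\label{sec:ex}

\noindent{\bf Mixtures of tissue and void.}
If the $n_k^0$ are indicator functions with weak limit $f^0$, then
\begin{equation}\label{mix}
\mu_x=(1-f^0(x))\,\delta_0+f^0(x)\,\delta_1.
\end{equation}
In this case $F=1-f$ and $n_\infty=f$, and \eqref{kin} becomes
\[
\p_tf-\nabla W\cdot\nabla f=\frac{H(W)}\nu\,f(1-f),\qquad-\nu\Delta W+W=fH(W).
\]
For $G(p)=P_M-p$ and a constant $f^0\in(0,1)$, we find
\[
p_\infty=\frac{\nu P_Mf}{1+\nu-f},\qquad\dot f=\frac{P_Mf(1-f)}{1+\nu-f}.
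\]
The pressure is positive from the start, and the density never reaches $1$. The constant data $n_k^0=f^0$ have the same weak limit but lead to a different solution. For any $G$, they give $n_\infty=\min(1,f^0e^{G(0)t})$ and $p_\infty=P_M\one_{\{n_\infty=1\}}$.

\medskip\noindent{\bf The order $1/k$ is optimal.}
Take these constant data and $\mu_x=\delta_{f^0}$, with $f^0$ so close to $1$ that $p_\infty$ jumps inside $(0,T)$. By \eqref{ode}, $p_k$ is $Ck$-Lipschitz along trajectories. The pressure error in \eqref{rate} is therefore at least $c/k$, while $\omega\to1/k$ as $\rho\to0$.

\medskip\noindent{\bf The exponent $\beta=1$ fails for $d\ge2$.}
Suppose that \eqref{rate} holds with $\beta=1$ for some $T$. We show that this contradicts \eqref{strain}. For small $\vartheta>0$, let
\[
\Gamma=\{x:|(x_2,\dots,x_d)|\le\vartheta|x_1|\},\qquad\Gamma_\rho=\Gamma\cap\bigcup_{i\in\Z^d}\rho\big(i+[0,\tfrac12)^d\big).
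\]
Let $X^\rho$ be the limit flow for the initial density $\one_{\Gamma_\rho}$. For $h\in[0,\rho/2]^d$, the sets $\Gamma_\rho$ and $\Gamma_\rho+h$ have the same measure in each cube. We apply \eqref{rate} with $n_k^0=\one_{\Gamma_\rho+h}$ and let $k\to\infty$. This gives $|X_t^\rho(x-h)+h-X_t^\rho(x)|\le C\rho$. Adding such increments, we get
\[
|X_t^\rho(x)-X_t^\rho(x')|\le C(|x-x'|+\rho).
\]
By Lemma~\ref{lem:stab}, $X^\rho$ converges pointwise as $\rho\to0$ to the flow $X$ of the datum \eqref{mix} with $f^0=2^{-d}\one_\Gamma$. So $X_t$ is Lipschitz, with a constant independent of $\vartheta$.

The same holds for $X_t^{-1}$. Indeed, let $s=|X_t(x)-X_t(x')|$. The preimage of the segment $[X_t(x),X_t(x')]$ is a curve from $x$ to $x'$. Its $s$-neighborhood has measure at least $c|x-x'|s^{d-1}$ and is mapped into a ball of radius $Cs$. Since $J\ge c$, we obtain $|x-x'|\le Cs$.

By uniqueness, $X_t$ commutes with the coordinate reflections. It thus fixes the origin and preserves the $x_1$-axis. Consequently every $y\in X_t(\Gamma)$ is within distance $C\vartheta|y|$ of this axis. We fix $\vartheta$ so small that $\BB_{11}(y)=d\,y_1^2/|y|^2-1\ge1/2$ for these $y$. The pressure is at least $2^{-d}p_m$ on $X_t(\Gamma)$ and vanishes elsewhere. Hence $(S_r)_{11}(0,t)\ge c_\vartheta\log(1/r)-C$ for a.e.\ $t\le T$, with $c_\vartheta>0$. This contradicts \eqref{strain} as $r\to0$, and completes the proof of Theorem~\ref{th:rate}. \qed

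\medskip\noindent{\bf Overcompressed data.}
For an affine law $G(p)=\alpha(P_M-p)$, the limit is also determined when we only know that $0\le n_k^0\le M_0$ for some $M_0>1$. Let
\[
\dot M=G(0)\,M(1-M^{k-1}),\qquad\dot s=M^{k-1},\qquad M(0)=M_0,\qquad s(0)=0.
\]
Write $n_k(x,t)=M(t)\,\hat n_k(x,s(t))$. A direct computation shows that $\hat n_k$ solves \eqref{eq:n}--\eqref{eq:W} with the data $n_k^0/M_0$, which satisfy \eqref{id}. Locally uniformly in $t>0$, we have $M^{k-1}\to1$ and $s(t)\to t+(\log M_0)/G(0)$. The limit for $t>0$ is therefore the solution of \eqref{kin} for the Young measure of $n_k^0/M_0$, advanced in time by $(\log M_0)/G(0)$.

\section{Conclusion}

At fixed viscosity, the possible incompressible limits of \eqref{eq:n}--\eqref{eq:W} under \eqref{id} are exactly the solutions of \eqref{kin}. They are in one-to-one correspondence with the Young measures of the data. The free boundary problem of \cite{PV} is the case of Dirac masses. In every other case there is a region where saturated and unsaturated cells coexist, and where the mean pressure is positive although the mean density is less than $1$.

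Some questions remain open. Our constants depend on $\nu$ and $T$, and we do not know whether an algebraic rate holds uniformly as $\nu\to0$. We have not decided the case $\beta=1$ in dimension one. Finally, oscillating data with unbounded pressure are treated here only for affine growth laws.

\end{document}
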